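\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The curse of dimensionality for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor in the exponent, how many values of the
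initial datum are needed to compute the entropy solution of a scalar
conservation law on the $d$-dimensional torus, when the flux and the datum are
$1$-Lipschitz. For large $d$ and accuracy $\eps\le d^{-C}$, the number is
$\eps^{-\Theta(d)}$. The lower bound applies to all adaptive randomized
algorithms, even if only one weighted mean of the solution, or its value at a
random point, is required. Hence no method has cost polynomial in $d$ and
$1/\eps$. A condition linking $\eps$ to $d$ is necessary: we also give a Monte
Carlo scheme that uses $\exp(C\eps^{-2}\log(1/\eps))$ values in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^d=\R^d/\Z^d$. We study the cost, for large $d$, of approximating the
solution of the Cauchy problem
\begin{equation}\label{eq:cl}
\begin{cases}
\partial_t u+\dv f(u)=0, & (t,x)\in(0,1)\times\T^d,\\
u(0,x)=u_0(x), & x\in\T^d,
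\end{cases}
\end{equation}
where $u$ is real valued and the flux $f$ takes values in $\R^d$. Recovering the
whole function $u(1,\cdot)$ from Lipschitz data is exponentially expensive even
when $f=0$. The meaningful question is whether a single number, such as a point
value or a weighted mean of $u(1,\cdot)$, can be computed at a cost polynomial
in the dimension and the inverse accuracy. A method that does so is said to
overcome the curse of dimensionality; see \cite{EHJ,NW}.

If $f$ is linear, one value of $u_0$ gives $u(1,x)$. More generally, as long as
the solution is classical, $u(1,x)$ is found from the scalar equation
$v=u_0(x-f'(v))$. The question therefore concerns solutions with shocks.

\subsection{Entropy Solutions and Algorithms}
We begin with the notion of solution.

\begin{defi}[Entropy Solution]
A bounded function $u\in C([0,1];L^1(\T^d))$ with $u(0)=u_0$ is an entropy
solution of \eqref{eq:cl} if, for every $\xi\in\R$,
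\[
\partial_t|u-\xi|+\dv\big(\operatorname{sign}(u-\xi)(f(u)-f(\xi))\big)\le0
\]
in the sense of distributions.
\end{defi}

By Kru\v zkov's theory \cite{Kru,Daf}, for $f\in C^1$ every bounded datum has a
unique entropy solution. It is a weak solution, it obeys the maximum principle,
and any two solutions satisfy
\begin{equation}\label{eq:contr}
\|u(t)-\tilde u(t)\|_1\le\|u(0)-\tilde u(0)\|_1 .
\end{equation}
Adding the equation to the entropy inequality gives, for every Lipschitz
function $\varphi=\varphi(x)\ge0$,
\begin{equation}\label{eq:semi}
\Big[\int (u-\xi)^+\varphi\,dx\Big]_0^t
\le\int_0^t\!\!\int\one_{\{u>\xi\}}\,(f(u)-f(\xi))\cdot\nabla\varphi\,dx\,dt'.
\end{equation}
The same facts hold on any flat torus and any time interval.

We measure cost by the number of evaluations of the datum. All other operations
are free, so a lower bound in this model is also a lower bound for the running
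time of any method that accesses $u_0$ through its values.

\begin{defi}[Algorithm]
An algorithm with $n$ queries draws a random seed, evaluates $u_0$ at points
$x_1,\dots,x_n$, and returns a real number $\mathcal A$. Each point, and the
output, is a measurable function of the seed and of the values already seen.
\end{defi}

\subsection{Numerical Methods in High Dimension}
Monotone difference schemes converge to the entropy solution \cite{CM}, with
order $1/2$ by Kuznetsov's theorem \cite{Kuz}. Like all methods on a full grid,
they need a number of points that is exponential in $d$.

For semilinear parabolic equations this cost can be avoided. Hutzenthaler et al.\
\cite{HJKNW} proved a polynomial bound for multilevel Picard approximations when
the nonlinearity depends only on $u$. Very recently, Beretti et al.\
\cite{BDFJK} reached the cost $O(d^2\eps^{-7})$ for equations
$\partial_tu=\Delta u+F(u,\nabla u)$. Their theorem covers \eqref{eq:cl} with
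unit viscosity added, for fluxes whose first three derivatives are bounded
independently of $d$. In the negative direction, Hutzenthaler and Nguyen
\cite{HN} showed that one particular method suffers from the curse on a
Hamilton--Jacobi--Bellman equation.

Less is known for hyperbolic equations. De Ryck and Mishra \cite{DM} showed that
neural networks overcome the curse with respect to the number of
\emph{parameters} in a conservation law. Error estimates for neural network
solvers in the presence of shocks are given in \cite{DMM,CLL}. Metric entropy
bounds, which start with \cite{DG}, measure the cost of storing a whole
solution. To our knowledge, for point values or means of entropy solutions in
high \emph{space} dimension, neither a polynomial algorithm nor a superpolynomial
lower bound was known.

The usual argument for a lower bound hides a bump in a set that the algorithm is
unlikely to visit. It gives nothing superpolynomial here. By \eqref{eq:contr}, a
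change of $u_0$ on a set of exponentially small measure has an exponentially
small effect on the solution in $L^1$. The difficulty has to be spread over a
substantial part of the torus.

\subsection{Scope and Outline of the Paper}
We show that the curse cannot be overcome for \eqref{eq:cl}. At accuracy
$\eps\le d^{-C}$, sampling the datum on a full grid is optimal up to a constant
factor in the exponent.

The proof has three ingredients. First, with a suitable flux that oscillates
rapidly in $u$, entropy solutions follow the total variation flow on a grid.
Second, large values of the datum act as walls, and with them a random graph can
be carved into the grid. Third, the vertices of the graph carry hidden labels
$1,\dots,2k$. Most edges join consecutive labels, and a fraction of order $1/k$
join unrelated ones. The total variation flow carries mass from label $1$ to
label $2k$, and so detects whether the chain of labels is cut in the middle. A
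blind walk would need about $k^2$ steps to cross the chain, but it forgets its
label after about $k$ steps. We prove that no adaptive exploration of moderate
size detects the cut.

The third ingredient builds on an idea of Behnezhad, Roghani and Rubinstein
\cite{BRR}. They proved lower bounds for local computation of matchings using a
chain of hidden layers, extra edges that erase the memory of a walk, and a
reduction to guessing labels on a tree. Our model and our estimate on trees
differ from theirs and are proved in full.

Section~\ref{sec:frame} contains the assumptions, a Monte Carlo scheme and the
main result. Section~\ref{sec:est} collects the estimates on oscillating fluxes
and on the random graph. The Main Theorem is proved in Section~\ref{sec:proof},
and the scheme is analysed in the Appendix.

\section{Technical Framework and Statement of the Main Result}\label{sec:frame}

The letters $c,C$ stand for positive absolute constants, whose values may differ
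between occurrences. In particular, they never depend on $d$. We write $|\cdot|$
for the Euclidean norm. Every torus and finite grid carries its uniform
probability measure, to which $\|\cdot\|_p$ and $\ip{\cdot}{\cdot}$ refer. Our
assumptions are the following.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} The flux $f\in C^1(\R;\R^d)$ satisfies $|f'|\le1$.
\item\label{A2} The datum $u_0:\T^d\to[-1,1]$ is $1$-Lipschitz.
\item\label{A3} The weight $\phi:\T^d\to[-1,1]$ is measurable.
\end{enumerate}

Let $n_{\rm pt}(\eps,d)$ be the least $n$ such that, for every $f$ as in
\ref{A1}, there are algorithms $\mathcal A_x$ with $n$ queries, depending
measurably on $x\in\T^d$, for which
\[
\int_{\T^d}\E\big|\mathcal A_x-u(1,x)\big|\,dx\le\eps
\qquad\text{for all $u_0$ as in \ref{A2}.}
\]
Let $n_{\rm int}(\eps,d)$ be the least $n$ such that, for every $f$ and $\phi$
as in \ref{A1} and \ref{A3}, there is an algorithm with $n$ queries for which
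\[
\E\big|\mathcal A-\ip{u(1)}{\phi}\big|\le\eps
\qquad\text{for all $u_0$ as in \ref{A2}.}
\]
Thus the algorithm has complete knowledge of $f$ and $\phi$. Averaging
$\mathcal A_x\phi(x)$ over $\lceil\eps^{-2}\rceil$ independent uniform points
shows that
\begin{equation}\label{eq:intpt}
n_{\rm int}(2\eps,d)\le\lceil\eps^{-2}\rceil\,n_{\rm pt}(\eps,d).
\end{equation}

\subsection{A Monte Carlo Scheme}
Fix integers $N,J\ge1$, put $\tau=1/N$, and let $\xi_{l,i}$ be independent and
uniform on $[-1,1]$. Starting from $v^0=u_0$, define
\begin{equation}\label{eq:scheme}
v^{l+1}(x)=-1+\frac2J\sum_{i=1}^J
\one\big\{v^l\big(x-\tau f'(\xi_{l,i})\big)>\xi_{l,i}\big\}.
\end{equation}
Recursive evaluation of $v^N(x)$ takes $J^N$ queries. The scheme is Brenier's
transport-collapse method \cite{Bre}, combined with nested sampling as in
\cite{KMN}.

\begin{thm}\label{thm:scheme}
Under \ref{A1} and \ref{A2}, in every dimension,
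$\E\|v^N-u(1)\|_1\le3N^{-1/2}+NJ^{-1/2}$.
\end{thm}

We can now state our main result.

\begin{mainthm}
There are absolute constants $c,C,\eps_0,d_0>0$ such that, for all $d\ge d_0$
and $0<\eps\le\eps_0$, both $n=n_{\rm pt}$ and $n=n_{\rm int}$ satisfy
\begin{equation}\label{eq:main}
c\,\min\{d,\eps^{-c}\}\,\log\frac1\eps
\;\le\;\log n(\eps,d)\;\le\;
C\,\min\{d,\eps^{-2}\}\,\log\frac1\eps .
\end{equation}
In particular, $\eps^{-cd}\le n(\eps,d)\le\eps^{-Cd}$ if also
$\eps\le d^{-1/c}$. The lower bound remains true if $f$ and $u_0$ are required
to be $C^\infty$ and each query returns all derivatives of $u_0$ at the chosen
point.
\end{mainthm}

\begin{rem}
The flux in the lower bound depends on $\eps$ and $d$, and its higher
derivatives are large. The theorem makes no claim about a prescribed flux such
as that of Burgers' equation. We have not optimized the constants. By
\eqref{eq:main}, $\sup_d\log n(\eps,d)$ lies between two positive powers of
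$1/\eps$; we do not determine the exact power.
\end{rem}

\section{A Priori Estimates}\label{sec:est}

\subsection{Oscillating Fluxes and Total Variation Flow}
Let $\mathcal G=\prod_{i=1}^q\Z_{L_i}$ be a periodic grid with unit vectors
$\mathbf e_i$. Its points are called \emph{cells}, and a pair
$\{z,z+\mathbf e_i\}$ is a \emph{link}. Each link in direction $i$ has
\emph{capacity} $\lambda_i>0$. We identify a function on $\mathcal G$ with the
function on $\mathbb X=\prod_i\R/L_i\Z$ that is constant on each cube
$z+[0,1)^q$.

A \emph{current} $F$ prescribes a real flow $F_i(z)$ from $z$ to
$z+\mathbf e_i$. Put $D_iF(z)=F_i(z)-F_i(z-\mathbf e_i)$ and
$\dv F=\sum_iD_iF$, so that $-\dv F$ is the net inflow. We say that $F$
\emph{calibrates} $w:\mathcal G\to\R$ if, on every link,
\begin{equation}\label{eq:calib}
|F_i(z)|\le\lambda_i,\qquad
F_i(z)\big(w(z)-w(z+\mathbf e_i)\big)=\lambda_i\big|w(z)-w(z+\mathbf e_i)\big|.
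\end{equation}
Together with $\partial_tw+\dv F=0$, this is the anisotropic total variation
flow; see \cite{LMM,GGO}. We need no results about that flow.

We add one more variable $y\in\mathbb Y=\R/2\Z$, and set $\varsigma(y)=1$ on
$[0,1)$ and $\varsigma(y)=-1$ on $[1,2)$. In the next lemma a square wave in $y$
decays at constant speed and serves as a clock. It moves the solution through
ranges of values in which the $q$ directions act one at a time.

\begin{lem}\label{lem:tv}
Let $B\ge2$, let $q,L_i,\lambda_i,T\le B$, and let $\lambda_i\ge1/2$. There are
a number $1\le\mu\le B^C$ and a flux
$g=(g_0,\dots,g_q)\in C^\infty(\R;\R^{q+1})$ with $|g'|\le B^C$, such that the
following holds. Let $w(t)=w_0+tb$ be any grid function with $|w_0|,|b|\le B$,
and let $F$ be a current that calibrates $w(t)$ for all $t\in[0,T]$. Then the
entropy solution of
\[
\partial_tU+\partial_yg_0(U)+\sum_{i=1}^q\partial_ig_i(U)=0,\qquad
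U(0,y,x)=w_0(x)+2\mu T\varsigma(y),
\]
on $\mathbb Y\times\mathbb X$ satisfies
\[
\|U(T)-w(T)\|_2\le3T\|b+\dv F\|_2+B^{-1}.
\]
\end{lem}

\begin{proof}
Let $0<\omega<1/(4q)$, to be fixed at the end, and put
\[
H=\omega^{-2},\qquad\mu=\omega^{-4},\qquad\delta=\omega^6 .
\]
In this proof, $O(X)$ denotes a quantity bounded in modulus by $B^CX$, with $C$
independent of $\omega$.

For $1\le i\le q$ choose a smooth, even, $1$-periodic function $\theta_i\ge0$ of
mean one, supported in $\pm[\frac{4i-3}{8q},\frac{4i-1}{8q}]+\Z$, with
$\theta_i,\theta_i'=O(1)$. Fix a smooth $1$-periodic curve
$\gamma=(\gamma_0,\gamma_1)$ in $[-1,1]^2$ that visits the four corners. Define
\[
g_0(\xi)=\mu\,\gamma_0(\xi/\delta),\qquad
g_i(\xi)=\lambda_i\,\theta_i(\xi/H)\,\gamma_1(\xi/\delta)\quad(i\ge1).
\]

Extend $F_i$ to $\mathbb X$ so that on the cube $z+[0,1)^q$ it is the affine
function of $x_i$ going from $F_i(z-\mathbf e_i)$ to $F_i(z)$. Then
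$\partial_iF_i=D_iF$. A bar denotes convolution with a product mollifier
supported in $[-\omega,\omega]^q$. Put $h_i=\partial_i\bar F_i$. We have
$|\bar F_i|\le\lambda_i$ and $h_i=O(1)$, while $\nabla\bar w$, $\nabla\bar F_i$
and $\nabla h_i$ are $O(1/\omega)$.

By \eqref{eq:calib} and summation by parts, $\ip{w}{D_iF}$ is $\lambda_i$ times
the variation of $w$ in direction $i$. Convolution does not increase this
variation, and it changes a grid function only on a set of measure at most
$2q\omega$. Hence
\begin{equation}\label{eq:tvw}
\lambda_i\|\partial_i\bar w\|_1\le\ip{\bar w}{h_i}+O(\omega).
\end{equation}
Let $G:\mathbb Y\to[-1,1]$ be the triangular wave with $G'=2\varsigma$, and set
\[
s=2\mu(T-t)\varsigma(y),\qquad V=s+\bar w,\qquad
E_*=\sup_{t\le T}\|U(t)-V(t)\|_2 .
\]
Then $\partial_ts=-\mu G'$, and the variation of $s$ in $y$ equals $\ip{s}{G'}$.
Since $\theta_i$ is even, $\vartheta_i(t):=\theta_i(s/H)$ depends only on $t$.
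Note also that $U=O(\mu)$ and $\|U-s\|_2=O(1+E_*)$.

\smallskip\noindent\emph{Step 1: dissipation of energy.}
Choose $U_*\in\delta\Z$ with $\|U\|_\infty\le U_*=O(\mu)$, and divide
$[-U_*,U_*]$ into intervals $I_l=[l\delta,(l+1)\delta]$. On $I_l$, all the
functions $\theta_i(\cdot/H)$ vanish except possibly one, with index $i(l)$. For
each corner $\kappa=(\kappa_0,\kappa_1)\in\{\pm1\}^2$ choose
$\xi_{l,\kappa}\in I_l$ with $\gamma(\xi_{l,\kappa}/\delta)=\kappa$, and put
\[
\varphi_{l,\kappa}=\tfrac14(1+\kappa_0G)
\big(1+\kappa_1\bar F_{i(l)}/\lambda_{i(l)}\big)\ge0 .
\]
The sums over $\kappa$ of $\varphi_{l,\kappa}$, $\kappa_0\varphi_{l,\kappa}$ and
$\kappa_1\varphi_{l,\kappa}$ are $1$, $G$ and $\bar F_{i(l)}/\lambda_{i(l)}$,
respectively. Therefore
\[
\sum_\kappa\one_{\{U>\xi_{l,\kappa}\}}\big(g(U)-g(\xi_{l,\kappa})\big)
\cdot\nabla\varphi_{l,\kappa}=
\begin{cases}
0,&U<l\delta,\\
O(\mu/\omega),&U\in I_l,\\
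-\mu G'-\sum_i\theta_i(l\delta/H)h_i+O(\delta/\omega),&U>(l+1)\delta .
\end{cases}
\]
Multiplying by $\delta$ and summing over $l$ gives
\[
-\mu G'\,(U+U_*)-\sum_i\Theta_i(U)h_i+O(\delta\mu/\omega),\qquad
\Theta_i(v):=\int_{-U_*}^v\theta_i(\xi/H)\,d\xi .
\]
Similarly,
\[
\delta\sum_{l,\kappa}(U-\xi_{l,\kappa})^+\varphi_{l,\kappa}
=\tfrac12(U+U_*)^2+O(\delta\mu).
\]
Now add the inequalities \eqref{eq:semi} for the pairs
$(\xi_{l,\kappa},\varphi_{l,\kappa})$. The mean of $U$ is conserved, the mean of
$G'$ is zero, and $\delta\mu/\omega=\omega$. We obtain
\[
\tfrac12\big[\|U\|_2^2\big]_0^t\le
-\int_0^t\Big(\mu\ip{U}{G'}+\sum_i\ip{\Theta_i(U)}{h_i}\Big)+O(\omega).
\]
Since $s$ does not depend on $x$, we have $\ip{\Theta_i(s)}{h_i}=0$. Taylor's
formula, with $\Theta_i''=O(1/H)$, then gives
\begin{equation}\label{eq:step1}
\tfrac12\big[\|U\|_2^2\big]_0^t\le
-\int_0^t\Big(\mu\ip{U}{G'}+\sum_i\vartheta_i\ip{U-s}{h_i}\Big)
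+O\big(\omega(1+E_*)^2\big).
\end{equation}

\smallskip\noindent\emph{Step 2: the cross term.}
We test the equation with $V$, first mollifying $\varsigma$ and then removing
this mollification. We use $|g_0|\le\mu$, the bound
$|g_i(U)|\le\lambda_i\vartheta_i+O(|U-s|/H)$, the estimate \eqref{eq:tvw}, and
$1/(\omega H)=\omega$. The result is
\begin{equation}\label{eq:step2}
\big[\ip{U}{V}\big]_0^t\ge
\int_0^t\Big(\ip{U}{\partial_tV}-\mu\ip{s}{G'}
-\sum_i\vartheta_i\ip{\bar w}{h_i}\Big)+O\big(\omega(1+E_*)\big).
\end{equation}

\smallskip\noindent\emph{Step 3: averaging in time.}
We have $\partial_tV=\bar b-\mu G'$, $\ip{\bar w}{G'}=0$ and
$\|U(0)-V(0)\|_2^2=O(\omega)$. Subtract \eqref{eq:step2} from \eqref{eq:step1}
and add $\frac12[\|V\|_2^2]_0^t=\int_0^t\ip{V}{\partial_tV}$. This yields
\[
\tfrac12\|U(t)-V(t)\|_2^2\le
-\int_0^t\Big\langle U-V,\ \bar b+\sum_i\vartheta_ih_i\Big\rangle
+O\big(\omega(1+E_*)^2\big).
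\]
The function $\ip{U-V}{h_i}=\ip{U-\bar w}{h_i}$ is $O(1)$ at $t=0$. Its time
derivative is $O(1/\omega)$, because $h_i$ does not depend on $y$ and
$g_1,\dots,g_q$ are $O(1)$. The function $\vartheta_i-1$ has a primitive of size
$O(H/\mu)$. Integration by parts therefore allows us to replace $\vartheta_i$ by
$1$, with an error $O(H/(\mu\omega))=O(\omega)$.

Finally, $\bar b+\sum_ih_i$ is the mollification of $\rho:=b+\dv F$. Thus
\[
E_*^2\le2TE_*\|\rho\|_2+\eta(1+E_*)^2,\qquad\eta=B^C\omega .
\]
If $\eta\le1/8$, it follows that $E_*\le3T\|\rho\|_2+2\sqrt\eta$. Moreover
$V(T)=\bar w(T)$ and $\|\bar w(T)-w(T)\|_2=O(\sqrt\omega)$. Taking
$\omega=B^{-C'}$ with a sufficiently large absolute constant $C'$ proves the
lemma.
\end{proof}

\subsection{Transport of Mass Between Labels}
Let $k\ge16$ be even, let $\Sigma=\{1,\dots,2k\}$ be the set of \emph{labels},
and put $\alpha=1/(4k)$. Let $Q^1$ be the transition matrix of the walk on
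$\Sigma$ that attempts each of the steps $\pm1$ with probability $1/2$, and
stays in place if the step would leave $\Sigma$. Let $Q^0$ be the same, except
that steps between $k$ and $k+1$ are also suppressed. For $j\in\{0,1\}$ put
\[
P^j(\sigma,\sigma')=\frac{\alpha}{2k}+(1-\alpha)Q^j(\sigma,\sigma').
\]
These matrices are symmetric and stochastic, with entries in
$[\frac1{8k^2},\frac12]$. The next lemma shows that the total variation flow
with capacities $P^j$ distinguishes the two values of $j$.

\begin{lem}\label{lem:labels}
For $j\in\{0,1\}$ there is an antisymmetric function $\Xi^j:\Sigma^2\to[-1,1]$
with the following properties. Define
\[
\beta^j(\sigma)=\sum_{\sigma'}P^j(\sigma',\sigma)\Xi^j(\sigma',\sigma),\qquad
p^j_\tau(\sigma)=\one_{\{\sigma=1\}}+\tau\beta^j(\sigma).
\]
Then, for $0\le\tau\le1$, we have $0\le p^j_\tau\le1$ and
\begin{equation}\label{eq:labelcal}
\Xi^j(\sigma,\sigma')\big(p^j_\tau(\sigma)-p^j_\tau(\sigma')\big)
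=\big|p^j_\tau(\sigma)-p^j_\tau(\sigma')\big| .
\end{equation}
Moreover $\beta^0(2k)=1/(8k)$ and $\beta^1(2k)\ge1/(4k)$.
\end{lem}

\begin{proof}
Let $\ell=k$ if $j=0$ and $\ell=2k$ if $j=1$. Split $\Sigma$ into the blocks
$\{1\}$, $\{2,\dots,\ell\}$ and $\{\ell+1,\dots,2k\}$, the last being empty if
$j=1$. Set $\Xi^j(\sigma,\sigma')=1$ if $\sigma<\sigma'$ lie in different
blocks. For $2\le\sigma<\ell$ define $\Xi^j(\sigma,\sigma+1)\in[0,1]$ by
\[
P^j(\sigma,\sigma+1)\,\Xi^j(\sigma,\sigma+1)
=\frac{1-\alpha}2\cdot\frac{\ell-\sigma}{\ell-1}.
\]
Set $\Xi^j=0$ on the remaining pairs $\sigma\le\sigma'$, and extend by
antisymmetry.

Then $-\frac{1+\alpha}2\le\beta^j(1)\le0$. On the second block,
\[
\beta^j=\frac{1-\alpha}{2(\ell-1)}+\frac{\alpha(1+\ell-2k)}{2k}
\in\Big[\frac1{4k},\frac1k\Big].
\]
On the third block, $\beta^0=\alpha/2=1/(8k)$. So $p^j_\tau$ has values in
$[0,1]$, is constant on each block, and is nonincreasing. This gives
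\eqref{eq:labelcal}.
\end{proof}

\subsection{Loss of Information on Trees}
The \emph{type} of a label $\sigma$ is $\sigma$ itself if $\sigma\in\{1,2k\}$,
and is the symbol $*$ otherwise. Consider a finite forest in which each vertex
has a prescribed type. Each edge $e$ has a weight $W_e$, which is one of the
four functions $P^0$, $P^1$, $1-P^0$, $1-P^1$ on $\Sigma^2$. Put
\begin{equation}\label{eq:Z}
Z=\sum_{(\sigma_v)}\ \prod_{e=\{v,v'\}}W_e(\sigma_v,\sigma_{v'}),
\end{equation}
where the sum runs over the labellings with the prescribed types. Define
\begin{equation}\label{eq:eta}
a_0=\log(1+8k^2),\qquad\nu=\frac1{(1+a_0)\sqrt{32k}},\qquad
\eta_k=4a_0\ee^{-\nu k/2}.
\end{equation}

\begin{lem}\label{lem:tree}
Suppose that the forest has at most $N$ vertices and that $N\eta_k\le1/4$.
Replacing $P^0$ by $P^1$ in the weight of one edge changes $Z$ by at most
$256(N\eta_k)^2Z$.
\end{lem}

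\begin{proof}
Let $\psi(\sigma)=2a_0\big(\ee^{-\nu(\sigma-1)}+\ee^{-\nu(2k-\sigma)}\big)$. Call
a function $Y:\Sigma\to[0,\infty)$ \emph{$n$-flat} if there is $\ell>0$ with
\[
|Y(\sigma)/\ell-1|\le\ee^{n\psi(\sigma)}-1\qquad\text{for all }\sigma\in\Sigma .
\]
The product of an $n$-flat and an $n'$-flat function is $(n+n')$-flat. We have
$\psi\le\eta_k$ on the $k$ labels in $(k/2,3k/2]$. Hence, if $Y$ is $n$-flat
with $n\le N$,
\begin{equation}\label{eq:flat}
\sum_\sigma Y(\sigma)\ge\frac{k\ell}2,\qquad|Y(k)-Y(k+1)|\le4N\eta_k\ell .
\end{equation}

For a rooted tree with $n\le N$ vertices, let $Y(\sigma)$ be the part of the sum
\eqref{eq:Z} in which the root has label $\sigma$. For a weight $W$ put
$WY=\sum_{\sigma'}W(\cdot,\sigma')Y(\sigma')$. We prove by induction on $n$ that
\begin{enumerate}[label=(\roman*)]
\item $Y$ is $n$-flat if the root has type $*$;
\item $WY$ is $n$-flat for each of the four weights, whatever the type of the
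root.
\end{enumerate}

For (i), $Y$ is the product of the $1$-flat function $\one_{\{1<\sigma<2k\}}$
and of the functions $W_eY_e$ that come from the subtrees of the children. So
(i) follows from (ii) for smaller trees.

For (ii), write $W=A+A'Q$, where $Q\in\{Q^0,Q^1\}$ and
\[
(A,A')=\Big(\frac1{8k^2},\,1-\alpha\Big)\qquad\text{or}\qquad
(A,A')=\Big(1-\frac1{8k^2},\,\alpha-1\Big).
\]
Suppose first that the root has type $\sigma_0\in\{1,2k\}$. Then $WY$ is a
positive multiple of $1+(A'/A)Q(\cdot,\sigma_0)$. The second term is bounded by
$8k^2=\ee^{a_0}-1$. It vanishes unless $|\sigma-\sigma_0|\le1$, and at such
labels $\psi\ge a_0$. So $WY$ is $1$-flat.

Suppose next that the root has type $*$. Use (i), normalize so that $\ell=1$,
and put $S=\sum Y\ge k/2$. Then
\[
WY=\ell'+A'Q(Y-1),\qquad\ell':=AS+A'.
\]
For the first pair $(A,A')$ we have $AS\ge\alpha/4$. For the second,
$\ell'\ge S/2-1\ge S/4\ge2$. In both cases
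\begin{equation}\label{eq:gain}
\frac{|A'|}{\ell'}\le\frac1{1+\alpha/4},\qquad\ell'\ge\frac S{8k^2}.
\end{equation}
Fix $\sigma$ and let $a=n\psi(\sigma)$. Since $0\le WY\le S$, we have
$|WY/\ell'-1|\le8k^2$. This is the required bound if $a\ge a_0$.

Let $a<a_0$. The formula for $\psi$ gives $\psi(0)\ge\psi(1)$,
$\psi(2k+1)\ge\psi(2k)$ and $\psi(k)=\psi(k+1)$. Also,
$n\psi(\sigma\pm1)=a\cosh\nu\pm a'\sinh\nu$ for some $|a'|\le a$. Hence
\[
\big(Q\ee^{n\psi}\big)(\sigma)
\le\tfrac12\big(\ee^{n\psi(\sigma-1)}+\ee^{n\psi(\sigma+1)}\big)
\le\ee^{a\cosh\nu}\cosh(a\sinh\nu)\le\ee^{a+\nu^2a(1+a)} .
\]
Use $\ee^x\le1+2x$ on $[0,1]$, the inequality $a\ee^a\le(1+a)(\ee^a-1)$, and
$2\nu^2(1+a_0)^2=\alpha/4$. We find
\[
|Q(Y-1)(\sigma)|\le\big(Q\ee^{n\psi}\big)(\sigma)-1\le(1+\alpha/4)(\ee^a-1).
\]
By \eqref{eq:gain}, $|WY(\sigma)/\ell'-1|\le\ee^a-1$. This proves (ii).

To finish, we may assume that the forest is a tree, since $Z$ is a product over
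components. Removing the chosen edge leaves two rooted trees, with functions $Y$
and $\tilde Y$, and $Z=\sum W(\sigma,\sigma')Y(\sigma)\tilde Y(\sigma')$. By the
definition of $Q^0$ and $Q^1$, the change of $Z$ has modulus
\[
\tfrac{1-\alpha}2\,|Y(k)-Y(k+1)|\,|\tilde Y(k)-\tilde Y(k+1)| .
\]
This vanishes unless both roots have type $*$. In that case, (i) and
\eqref{eq:flat} bound it by $8(N\eta_k)^2\ell\tilde\ell$, while
$Z\ge\frac1{8k^2}\sum Y\sum\tilde Y\ge\ell\tilde\ell/32$.
\end{proof}

\subsection{Exploration of a Random Graph}
From now on $M$ is an even integer larger than a suitable absolute constant, $m$
is an integer with $600\le m\le M$, and
\begin{equation}\label{eq:param}
k=M^3,\qquad\Delta=k^7,\qquad K=k^{24}.
\end{equation}
Let $\Gamma$ be the subgroup of $\Z_M^m$ of vectors with even coordinate sum,
and let $R=|\Gamma|=M^m/2$. The vertex set is $\mathcal V=\Gamma\times\Gamma$.

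For $1\le r\le\Delta$, let $\pi_r,\pi_r':\Gamma\to\Gamma$ be \emph{tables} with
independent uniform entries. Each pair $e=(v,r)$, with
$v=(v_1,v_2)\in\mathcal V$, is an edge with tail $e^-=v$ and head
$e^+=(v_1',v_2')$, where
\[
v_1'=v_1+\pi_r(v_2),\qquad v_2'=v_2+\pi_r'(v_1').
\]
We call $\pi_r(v_2)$ and $\pi'_r(v_1')$ the two entries of $e$. For fixed $r$,
the map $e^-\mapsto e^+$ is a bijection; it is a two-round Feistel permutation
\cite{LR}. So every vertex carries $2\Delta$ edge-ends. Cycles are understood
without orientation, and include loops and double edges.

Independently of the tables and of each other, each vertex receives a uniform
label $\sigma_v\in\Sigma$, and each edge receives a uniform \emph{colour}
$\chi_e\in\{0,2,\dots,2K-2\}$ and a uniform number $\upsilon_e\in[0,1]$. For
$j\in\{0,1\}$, declare $e$ to be \emph{open} if
$\upsilon_e\le P^j(\sigma_{e^-},\sigma_{e^+})$. We write $\PP_j$ and $\E_j$ for
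the resulting law and expectation.

An \emph{explorer} is an adaptive randomized procedure that is told all types
and all colours for free. In one step it either reads a table entry, or learns
whether an edge is open. The latter is allowed only for an edge whose two
entries it has already read. As is usual in lower bounds for graph testing
\cite{GR,BRR}, we first show that it sees only a forest.

\begin{lem}\label{lem:cycle}
Under either law, after at most $N$ steps, the edges whose two entries have been
read contain a cycle with probability at most $8N^4/R$.
\end{lem}

\begin{proof}
Condition on the seed, the labels, the colours and the numbers $\upsilon_e$. The
explorer's actions are then determined by the entries it has read, and each new
entry is uniform on $\Gamma$. When a new entry is read, let
$\mathcal S\subset\Gamma$ consist of $0$, the argument of that entry, and the
arguments and values of all earlier entries. Then $|\mathcal S|\le2N$. So,
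outside an event of probability at most $8N^4/R$, no new value belongs to the
corresponding set $\mathcal S+\mathcal S-\mathcal S$.

Suppose there is a cycle. Among the entries of its edges, consider the one read
last, and the set $\mathcal S$ at that moment. Let it belong to the edge
$e=(v,r)$ of the cycle, with head $v'$.

Suppose the entry is $\pi_r(v_2)=v_1'-v_1$. Then $v_1'\in\mathcal S$. The cycle
has a second edge-end at $v$. If this is a head, then $v_1\in\mathcal S$. If it
is the tail of $(v,r')$, then $r'\ne r$, and both $\pi_{r'}(v_2)$ and
$v_1+\pi_{r'}(v_2)$ lie in $\mathcal S$. In either case
$v_1\in\mathcal S-\mathcal S$.

Suppose the entry is $\pi_r'(v_1')=v_2'-v_2$. Then $v_2\in\mathcal S$. If the
second edge-end at $v'$ is a tail, then $v_2'\in\mathcal S$. If it is the head
of $(\tilde v,r')$, then $r'\ne r$ and
$v_2'=\tilde v_2+\pi'_{r'}(v_1')\in\mathcal S+\mathcal S$.

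In all cases the value of the entry lies in $\mathcal S+\mathcal S-\mathcal S$.
\end{proof}

\begin{lem}\label{lem:indist}
An explorer that makes at most $N=R^{1/5}$ steps and returns $0$ or $1$
satisfies
\[
\PP_0(\text{it returns }0)\le\PP_1(\text{it returns }0)+\tfrac1{10}.
\]
\end{lem}

\begin{proof}
Condition on the seed, the tables, the types and the colours. Their joint law
does not depend on $j$. The explorer becomes a deterministic decision tree, each
leaf of which specifies at most $N$ edges and which of them are open. Under
$\PP_j$, the conditional probability of the leaf is, up to a factor independent
of $j$, the sum \eqref{eq:Z} for these edges, with weight $P^j$ on the open
edges and $1-P^j$ on the others.

By \eqref{eq:eta} and \eqref{eq:param}, $\log(1/\eta_k)\ge cM^{3/2}/\log M$,
whereas $\log N\le M\log M$. So $N^3\eta_k^2\to0$ as $M\to\infty$, uniformly in
$m$. If the edges of the leaf form a forest, it has at most $2N$ vertices, and
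we apply Lemma~\ref{lem:tree} to one edge after another. The probability of the
leaf under $\PP_1$ is then at least $1-1024N^3\eta_k^2$ times its probability
under $\PP_0$.

By Lemma~\ref{lem:cycle}, the other leaves have total $\PP_0$-probability at
most $8R^{-1/5}$. Finally, $1024N^3\eta_k^2+8R^{-1/5}\le1/10$ for large $M$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first draw the random graph in a grid, in such a way that the value in one
cell reveals only a small part of the graph. We then construct an approximate
total variation flow and pass to \eqref{eq:cl} by Lemma~\ref{lem:tv}.

\subsection{The Initial Datum}
Let $X=\Z_M^{2m}\supset\mathcal V$. By parity, no two vertices are adjacent in
the grid $X$. The \emph{route} of an edge $e$ is the path in $X$ from $e^-$ to
$e^+$ that corrects the coordinates in increasing order, each along a shortest
arc of $\Z_M$, taking the positive direction in case of a tie. It is a shortest
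path, so two of its points are adjacent only if they are consecutive. Its first
half goes from $(v_1,v_2)$ to $(v_1',v_2)$, and its second half continues to
$(v_1',v_2')$. Each half has at most $M^2$ points.

Fix $x=(x',x'')\in X$ and an index $r$. If the first half of the route of
$(v,r)$ contains $x$, then $v_2=x''$, and this half is the translate by
$(v_1,0)$ of a path determined by $x''$ and $\pi_r(x'')$. This leaves at most
$M^2$ choices of $v_1$. The second half is treated in the same way, using
$v_1'=x'$ and $\pi_r'(x')$. Consequently:
\begin{equation}\label{eq:routes}
\begin{gathered}
\text{at most $2\Delta M^2$ routes contain $x$, and their edges can be listed,}\\
\text{with both entries, by reading at most $4\Delta M^2$ entries.}
\end{gathered}
\end{equation}

Two distinct edges \emph{conflict} if their routes contain equal or adjacent
points. At most $10M^3$ points lie on or next to a given route, so each edge
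conflicts with at most $20\Delta M^5$ others. An edge is \emph{active} if it is
open, is not a loop, and has a colour different from that of every edge with
which it conflicts.

We work on the grid
\[
\mathcal G=X\times\Z_{2K}\times\Z_4\times\Z_4\times\Z_4,\qquad
z=(x,z_1,z_2,z_3,z_4),
\]
of dimension $q=2m+4$. Put $\Lambda=4\Delta$. The directions of $X$ and the
direction $z_2$ have capacity $1$. The directions $z_1$, $z_3$ and $z_4$ have
capacities $\Lambda$, $1/2$ and $\Lambda/2$, respectively.

The \emph{node} of a vertex $v$ consists of the $2K$ cells $(v,z_1,0,0,0)$. The
nodes occupy the fraction $1/256$ of $\mathcal G$. The \emph{pipe} of an active
edge $e$ consists of the two cells $(e^\pm,\chi_e,1,0,0)$ and the cells
$(x,\chi_e,2,0,0)$ with $x$ on the route of $e$. Nodes and pipes form the
\emph{network}, and all other cells are \emph{walls}. A vertex \emph{owns} its
node and the pipes of the active edges of which it is the tail.

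Vertices are not adjacent in $X$, colours are even, and active edges of the same
colour do not conflict. It follows that the pipes are disjoint, and that the
links between network cells are exactly the following. Each node is a cycle of
links of capacity $\Lambda$. Each pipe forms a path of links of capacity $1$
from a cell of the node of $e^-$ to a cell of the node of $e^+$. A node cell
touches at most one pipe.

For a network cell $z$, let $d_1(z)\in\{0,1,2\}$ and $d_\Lambda(z)\in\{0,2\}$ be
the numbers of its network neighbours across links of capacity $1$ and
$\Lambda$. Declare $2-d_1(z)$ of its two neighbours in direction $z_3$ to be
\emph{high}, starting with $z_3=1$. Likewise, declare $2-d_\Lambda(z)$ of its
two neighbours in direction $z_4$ to be high. These walls touch no other network
cell. All remaining walls are \emph{low}.

Set
\[
T=\frac{2kK}{\Delta},\qquad\lambda_*=2\sum_{i=1}^q\lambda_i\le13\Delta,\qquad
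H_0=2+2T\lambda_* .
\]
Let $\operatorname{par}(z)\in\{0,1\}$ be the parity of the coordinate sum of
$z$, which is well defined because all sides of $\mathcal G$ are even. Define
\[
w_0(z)=\begin{cases}
\one_{\{\sigma_v=1\}},&\text{if $z$ is owned by $v$},\\
(1+\operatorname{par}(z))H_0,&\text{if $z$ is a high wall},\\
-(1+\operatorname{par}(z))H_0,&\text{if $z$ is a low wall}.
\end{cases}
\]

\begin{lem}\label{lem:local}
An explorer can determine any value $w_0(z)$ in at most $M^{50}$ steps, without
knowing $j$.
\end{lem}

\begin{proof}
The value at $z=(x,z_1,\dots,z_4)$ is determined by the types, the colours, and
the active edges whose routes contain $x$. List the routes through $x$ by
\eqref{eq:routes}. For each of them, learn whether its edge is open, and list
the routes through the at most $10M^3$ points on or next to it. This decides
which of these edges are active. The number of steps is at most
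\[
4\Delta M^2+2\Delta M^2(1+40\Delta M^5)\le100M^{49}\le M^{50}.\qedhere
\]
\end{proof}

\subsection{An Approximate Total Variation Flow}
Put $b_0=2+2\Lambda-\lambda_*$, and note that $|b_0|\le\lambda_*$.

\begin{lem}\label{lem:flow}
Under $\PP_j$ there are a random grid function $b$, with $|b|\le\lambda_*+1$,
and a random current $F$ with the following properties. The current calibrates
$w(t)=w_0+tb$ for all $t\in[0,T]$. On the cells owned by $v$,
\begin{equation}\label{eq:wnet}
w(t)=b_0t+p^j_{t/T}(\sigma_v).
\end{equation}
Finally, $\E_j\|T(b+\dv F)\|_2^2\le Ck^{-5}$.
\end{lem}

\begin{proof}
On each link that touches a wall, let $F$ carry the full capacity from the
larger value of $w_0$ to the smaller. A low wall then draws the full capacity
from an adjacent network cell, and a high wall supplies it. The net inflow from
the walls into a network cell is therefore
\[
-(\lambda_*-d_1-\Lambda d_\Lambda)+(2-d_1)+\Lambda(2-d_\Lambda)=b_0,
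\]
the same for all network cells.

Along the pipe of $e$, from the node of $e^-$ to the node of $e^+$, let $F$
carry the constant flow $\Xi^j(\sigma_{e^-},\sigma_{e^+})$. For a vertex $v$,
let $I_{v,a}$ be the resulting inflow into the node cell with $z_1=a$, where
$0\le a<2K$. Put $I_v=\sum_aI_{v,a}$, and note that
$\sum_a|I_{v,a}|\le2\Delta$. Inside the node, let the flow from $a$ to $a+1$ be
\[
\sum_{a'=0}^a\Big(I_{v,a'}-\frac{I_v}{2K}\Big).
\]
Its modulus is at most $4\Delta=\Lambda$. With these choices, $-\dv F$ equals
$b_0$ on pipes and $b_0+I_v/(2K)$ on the node of $v$.

Set $b=-\dv F$ on walls, and $b=b_0+\beta^j(\sigma_v)/T$ on the cells owned by
$v$. Then \eqref{eq:wnet} holds. During $[0,T]$, each wall value moves by at most
$T\lambda_*$, and network values stay in $[-T\lambda_*,1+T\lambda_*]$. Adjacent
walls differ initially by at least $H_0$. By the choice of $H_0$, the difference
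of $w$ across a link that touches a wall never changes sign, so \eqref{eq:calib}
holds there. Within the network, $w$ can differ only across the link from a pipe
to the node of its head. On that link \eqref{eq:calib} is \eqref{eq:labelcal}.

It remains to estimate $T(b+\dv F)$. It vanishes on walls, has modulus at most
$1$ on pipes, and equals $\beta^j(\sigma_v)-kI_v/\Delta$ on the node of $v$. The
pipes occupy a fraction at most $\Delta(2M^2+2)/(2K)\le k^{-5}$ of $\mathcal G$.

Fix $v$. Let $\mathcal O_v$ be the event that the $2\Delta$ edge-ends at $v$
lead to distinct vertices other than $v$, and that none of these edges has the
colour of an edge with which it conflicts. This event depends only on the tables
and the colours. The edges at $v$ are found by reading at most $4\Delta$
entries. Lemma~\ref{lem:cycle} and a union bound thus give
\[
\PP_j(\mathcal O_v^c)\le\frac{8(4\Delta)^4}R+\frac{40\Delta^2M^5}K\le Ck^{-8}.
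\]
Condition on the tables, the colours and $\sigma_v$. On $\mathcal O_v$, the
variable $I_v$ is a sum of $2\Delta$ independent variables in $[-1,1]$, each
with mean
\[
\frac1{2k}\sum_{\sigma'}P^j(\sigma',\sigma_v)\Xi^j(\sigma',\sigma_v)
=\frac{\beta^j(\sigma_v)}{2k}.
\]
In any case $|I_v|\le2\Delta$. Hence
\[
\E_j\Big(\beta^j(\sigma_v)-\frac{kI_v}\Delta\Big)^2
\le\frac{2k^2}\Delta+(2k+1)^2\,\PP_j(\mathcal O_v^c)\le Ck^{-5}.\qedhere
\]
\end{proof}

\subsection{The Lower Bound}
Apply Lemma~\ref{lem:tv} with $B=k^{26}$, which bounds $q$, $L_i$, $\lambda_i$,
$T$, $|w_0|$ and $|b|$. The flux $g$ and the number $\mu$ depend only on $M$ and
$m$. The datum $U_0=w_0+2\mu T\varsigma$ is bounded by $B^C$ and is constant on
the unit cubes of $\mathbb Y\times\mathbb X$.

We smooth $U_0$ by a cutoff, so that each value still involves only one cell.
Let $\zeta_1:\R\to[0,1]$ be smooth and $1$-periodic, zero near $\Z$, and equal
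to $1$ at distance at least $\ell_0$ from $\Z$, with $|\zeta_1'|\le C/\ell_0$.
Put
\[
\tilde U_0(y,x)=U_0(y,x)\,\zeta_1(y)\prod_{i=1}^q\zeta_1(x_i).
\]
For a suitable $\ell_0=B^{-C}$, this function is smooth and satisfies
$\|\tilde U_0-U_0\|_1\le1/B$ and $|\tilde U_0|+|\nabla\tilde U_0|\le B^C$. By
\eqref{eq:contr} and Lemmas~\ref{lem:tv} and~\ref{lem:flow}, its entropy
solution $\tilde U$ satisfies
\begin{equation}\label{eq:close}
\E_j\|\tilde U(T)-w(T)\|_1\le Ck^{-5/2}.
\end{equation}

Next we rescale. Let $d\ge q+1=2m+5$, number the coordinates of $\T^d$ from $0$,
and put $L_0=2$. Choose an integer $J_0$ with $T\|g'\|_\infty\le J_0\le B^C$. The
map
\[
\Psi:\T^d\to\mathbb Y\times\mathbb X,\qquad\Psi(x)=(J_0L_ix_i)_{0\le i\le q},
\]
preserves measure. For $\kappa>0$, the function
$u(t,x)=\kappa\tilde U(Tt,\Psi(x))$ is the entropy solution of \eqref{eq:cl} for
the flux
\[
f_i(\xi)=\frac{\kappa T}{J_0L_i}\,g_i(\xi/\kappa)\quad(0\le i\le q),\qquad
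f_i=0\quad(i>q).
\]
This flux is smooth and satisfies \ref{A1}. Fix a deterministic $\kappa=B^{-C}$
so small that $u_0=\kappa\tilde U_0\circ\Psi$ always satisfies \ref{A2}. Then
$f$ is deterministic and does not depend on $j$. The value of $u_0$ at any point,
and all its derivatives there, are determined by one value of $w_0$.

Let $\Phi$ be the indicator of the nodes of the vertices of type $2k$, viewed as
a function on $\mathbb Y\times\mathbb X$. Put $\phi=\Phi\circ\Psi$ and
$\phi_*=\int\phi$. These depend only on the types. Since $256\phi_*$ is the
fraction of vertices with label $2k$, Chebyshev's inequality gives
\begin{equation}\label{eq:phi}
\PP_j\Big(\phi_*<\frac1{1024k}\Big)\le\frac{8k}{R^2}.
\end{equation}
By \eqref{eq:wnet} and \eqref{eq:close},
\begin{equation}\label{eq:signal}
\E_j\Big|\kappa^{-1}\ip{u(1)}{\phi}-\big(b_0T+\beta^j(2k)\big)\phi_*\Big|
\le Ck^{-5/2}.
\end{equation}

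Let $\eps\le\kappa k^{-5/2}$, and suppose that
$M^{50}n_{\rm int}(\eps,d)\le R^{1/5}$. An explorer knows $f$ and $\phi$. By
Lemma~\ref{lem:local}, it can run an algorithm of accuracy $\eps$ for this pair
on the datum $u_0$, in at most $R^{1/5}$ steps. Let it return $1$ if the output
satisfies
\[
\kappa^{-1}\mathcal A>\Big(b_0T+\frac3{16k}\Big)\phi_*,
\]
and $0$ otherwise. Recall that $\beta^0(2k)=1/(8k)$ and $\beta^1(2k)\ge1/(4k)$.
If the answer differs from $j$, then
\[
\Big|\kappa^{-1}\mathcal A-\big(b_0T+\beta^j(2k)\big)\phi_*\Big|
\ge\frac{\phi_*}{16k}.
\]
By \eqref{eq:signal} and the accuracy of the algorithm, the left side has
expectation at most $Ck^{-5/2}$. By \eqref{eq:phi} and Markov's inequality, the
explorer errs with probability at most $Ck^{-1/2}$ under either law. For large
$M$ this contradicts Lemma~\ref{lem:indist}.

Since $m\ge600$, we have $R^{1/5}M^{-50}\ge M^{m/10}$. Also,
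$\kappa k^{-5/2}\ge M^{-C_1}$ for an absolute constant $C_1$. We have proved
\begin{equation}\label{eq:lower}
n_{\rm int}(\eps,d)\ge M^{m/10}\qquad\text{if }\ \eps\le M^{-C_1},\quad
600\le m\le M,\quad d\ge2m+5 .
\end{equation}

Given a small $\eps$ and a large $d$, let $M$ be the largest even integer not
exceeding $\eps^{-1/C_1}$, and let $m=\min\{M,\lfloor(d-5)/2\rfloor\}$. Then
$M\ge\eps^{-1/(2C_1)}$ and $m\ge\frac13\min\{d,M\}$. So \eqref{eq:lower} gives
the lower bound in \eqref{eq:main} for $n_{\rm int}$.

By \eqref{eq:intpt},
\[
\log n_{\rm pt}(\eps,d)\ge\log n_{\rm int}(2\eps,d)-3\log(1/\eps).
\]
After increasing $d_0$ and decreasing $\eps_0$ and $c$, this gives the lower
bound for $n_{\rm pt}$. Only smooth fluxes and data were used, and the argument
is unchanged if queries return derivatives.

\subsection{The Upper Bound}
Suppose first that $d\le\eps^{-2}$. Divide $\T^d$ into
$\lceil\sqrt d/\eps\rceil^d\le\eps^{-3d}$ equal cubes and evaluate $u_0$ at
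their centres. The resulting step function is within $\eps$ of $u_0$. Return the
value at $(1,x)$ of the entropy solution with this datum. By \eqref{eq:contr},
$n_{\rm pt}(\eps,d)\le\eps^{-3d}$.

For any $d$, take $N=\lceil36\eps^{-2}\rceil$ and $J=\lceil4N^2\eps^{-2}\rceil$
in Theorem~\ref{thm:scheme}. The error is at most $\eps$, so
\[
\log n_{\rm pt}(\eps,d)\le N\log J\le C\eps^{-2}\log(1/\eps).
\]
Together with \eqref{eq:intpt}, these two estimates give the upper bound in
\eqref{eq:main}. The Main Theorem is proved. \qed

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:scheme}}
We use Kuznetsov's doubling of variables \cite{Kuz}. A Gaussian kernel makes the
constants independent of the dimension.

Write $a=f'(\xi)$ and $\chi_v(x,\xi)=\one_{\{v(x)>\xi\}}$. Integrals in $\xi$
are over $[-1,1]$. For $v:\T^d\to[-1,1]$, the transport-collapse operator is
\[
(\mathsf Tv)(x)=-1+\int\chi_v(x-\tau a,\xi)\,d\xi .
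\]
It is a contraction in $L^1$, because $|v-v'|=\int|\chi_v-\chi_{v'}|\,d\xi$.
Conditionally on the preceding steps, $v^{l+1}(x)$ in \eqref{eq:scheme} has mean
$\mathsf Tv^l(x)$ and variance at most $1/J$. Hence
$\E\|v^N-\mathsf T^Nu_0\|_1\le NJ^{-1/2}$, and it remains to prove
\begin{equation}\label{eq:tc}
\|\mathsf T^Nu_0-u(1)\|_1\le3\sqrt\tau .
\end{equation}

Let $\varrho$ be the centred Gaussian density on $\R^d$ with covariance
$\delta^2I$. Since $|a|\le1$, we have
$\int_{\R^d}|a\cdot\nabla\varrho|\le1/\delta$. By \eqref{eq:contr},
\[
\|u(t,\cdot+z)-u(t)\|_1\le\|z\cdot\nabla u_0\|_1 .
\]
So the measure $z\cdot Du(t)$ also has mass at most $\|z\cdot\nabla u_0\|_1$.
Averaging both statements against $\varrho$ gives
\begin{equation}\label{eq:bv}
\int\varrho(z)\,\|u(t,\cdot+z)-u(t)\|_1\,dz\le\delta,\qquad|Du(t)|(\T^d)\le1 .
\end{equation}
By the coarea formula, the equation, and the identity
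$f(u)=f(-1)+\int a\chi_u\,d\xi$, we obtain
\begin{equation}\label{eq:coarea}
\int\|\chi_{u(t)}(\cdot+sa,\xi)-\chi_{u(t)}(\cdot,\xi)\|_1\,d\xi\le s,\qquad
\|u(t+s)-u(t)\|_1\le s\qquad(s\ge0).
\end{equation}

For $v,v':\T^d\to[-1,1]$ define
\begin{align*}
\mathcal K(v,v')&=\int_{\R^d}\!\int_{\T^d}\varrho(z)\,|v(x+z)-v'(x)|\,dx\,dz,\\
\mathcal D_s(v,v')&=\int\!\!\int_{\R^d}\!\int_{\T^d}a\cdot\nabla\varrho(z)\,
\big|\chi_v(x+z,\xi)-\chi_{v'}(x+sa,\xi)\big|\,dx\,dz\,d\xi .
\end{align*}
The triangle inequality and changes of variables give
\begin{align*}
\mathcal K(\mathsf Tv,v')
&\le\iiint\varrho(z+\tau a)\,\big|\chi_v(x+z,\xi)-\chi_{v'}(x,\xi)\big|
\,dx\,dz\,d\xi\\
&=\mathcal K(v,v')+\int_0^\tau\mathcal D_s(v,v')\,ds .
\end{align*}
Next, use the entropy inequality for $u$ with the constant $v(y)$ and the
periodization of the test function $\varrho(y-x)$, and integrate in $y$. The
entropy flux equals $\int a\,|\chi_u(x,\xi)-\chi_v(y,\xi)|\,d\xi$, so
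\[
\mathcal K(v,u(t+\tau))\le\mathcal K(v,u(t))
-\int_0^\tau\mathcal D_0(v,u(t+s))\,ds .
\]
By \eqref{eq:coarea}, for $0\le s\le\tau$,
\[
\big|\mathcal D_s(v,u(t+\tau))-\mathcal D_0(v,u(t+s))\big|
\le\frac{s+(\tau-s)}\delta=\frac\tau\delta .
\]
The last three estimates yield
$\mathcal K(\mathsf Tv,u(t+\tau))\le\mathcal K(v,u(t))+\tau^2/\delta$. Iterate
this $N$ times, and use \eqref{eq:bv} at times $0$ and $1$. We get
\[
\|\mathsf T^Nu_0-u(1)\|_1\le2\delta+\tau/\delta .
\]
The choice $\delta=\sqrt\tau$ gives \eqref{eq:tc}. \qed

\end{document}
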